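\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DC}{\mathsf{DC\text{-}cost}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\opt}{\mathsf{opt}}

\title{Hierarchical Clusterings of $H$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact and the approximate complexity of minimizing Dasgupta's hierarchical clustering objective on every class of unweighted graphs defined by one forbidden induced subgraph $H$. The problem is polynomial if $H$ is an induced subgraph of $P_3$ or $P_2+P_1$, and NP-complete otherwise. In particular, it is NP-complete on cographs. It has a polynomial-time approximation scheme if $H$ is an induced subgraph of some $P_4+sP_1$, and otherwise it is as hard to approximate as on general graphs, up to a constant factor.
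We also address the two questions left open by H{\o}gemo, Paul and Telle. Recognizing well-behaved graphs is both NP-hard and coNP-hard, and optimally clustering the join of two copies of a graph is NP-hard even when an optimal clustering of one copy is given.
\end{abstract}

\section{Introduction}

A \emph{hierarchical clustering} splits a data set recursively until only single points remain. It is described by an HC-tree, a rooted binary tree whose leaves are the data points. Dasgupta~\cite{Das16} proposed to measure its quality by charging each similar pair the size of the smallest cluster containing the pair. We call the total charge the DC-cost. He proved that minimizing it is NP-hard for weighted similarities. Charikar and Chatziafratis~\cite{CC17} gave an $O(\sqrt{\log n})$-approximation, and showed that under the Small Set Expansion Hypothesis no constant ratio is achievable, even on unweighted graphs.

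H{\o}gemo, Paul and Telle~\cite{HPT20} proved NP-hardness for unweighted graphs and began the study of DC-cost as a graph parameter. This raises the question of which structure in a similarity graph makes clustering tractable. The known answers concern a few particular classes. Co-bipartite graphs are easy~\cite{HPT20}, as are caterpillars, and trees admit a $2$-approximation~\cite{HBB21}.

In this paper we answer the question for all classes defined by one forbidden induced subgraph, as was done for colouring in~\cite{KKTW01}. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. We write $P_r$ for the path on $r$ vertices and $+$ for disjoint union.

\begin{theorem}\label{thm:main}
Fix a graph $H$ and consider the problem of minimizing DC-cost on unweighted $H$-free graphs.
\begin{enumerate}
\item[(a)] If $H$ is an induced subgraph of $P_3$ or $P_2+P_1$, the problem is solvable in polynomial time.
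\item[(b)] For every other $H$, its decision version is NP-complete.
\item[(c)] If $H$ is an induced subgraph of $P_4+sP_1$ for some $s$, the problem has a polynomial-time approximation scheme (PTAS).
\item[(d)] For every other $H$ there is a constant $c$ such that a polynomial-time $\alpha(n)$-approximation, with $\alpha$ nondecreasing, yields a polynomial-time $c\,\alpha(n^c)$-approximation on all graphs.
\end{enumerate}
\end{theorem}

Thus there are three kinds of classes: those solvable exactly, those that are NP-hard but have a PTAS, and those on which no constant ratio is possible under the Small Set Expansion Hypothesis. Any other superconstant lower bound for general graphs also transfers to the third kind.

Hardness sets in early. It holds for the join of two disjoint unions of cliques, although each of the two is trivial to cluster. Lafond, L\'opez S\'anchez and Luo~\cite{LLL25} found the same graphs to be hard for Cluster Editing. Our proof rests on an identity showing that DC-cost rewards trees that mix the two sides evenly.

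The hardness proof of~\cite{HPT20} goes through \emph{well-behaved} graphs. Let $D^{(k)}$ consist of $k$ disjoint copies of $D$. Then $D$ is well-behaved if, for every $k$, the maximum DC-cost of $D^{(k)}$ is $k^2$ times that of $D$, which is the value obtained by clustering all copies in the same way. Maximizing on a graph is equivalent to minimizing on its complement, so this is also a statement about joins. That paper ends by asking how hard it is to recognize well-behaved graphs, and whether $D^{(k)}$ can be clustered optimally in polynomial time given an optimal tree for $D$.

\begin{theorem}\label{thm:wb}
Deciding whether a graph is well-behaved is both NP-hard and coNP-hard. Given a graph $D$ together with an HC-tree of maximum DC-cost for $D$, it is NP-hard to find an HC-tree of maximum DC-cost for $D^{(2)}$.
\end{theorem}

\section{Preliminaries}

All graphs are simple and unweighted. A \emph{cluster} of an HC-tree $T$ is the set of leaves below a node. The sibling of a non-root cluster $C$ is denoted $C'$, and $T[u,v]$ is the smallest cluster containing $u$ and $v$. For a graph $G$ on $n$ vertices, put
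\[
\DC(G,T)=\sum_{uv\in E(G)}|T[u,v]|,\qquad \opt(G)=\min_T\DC(G,T).
\]
The \emph{restriction} of $T$ to a vertex set $S$ has as clusters the nonempty sets $C\cap S$. Restriction never enlarges a cluster, so the components of a graph can be clustered separately.

We often work in the complement, where edges denote dissimilarity. A \emph{lost triple} of a graph $D$ is a pair $(uv,w)$ with $uv\in E(D)$ and $w\notin T[u,v]$. Restriction to a set containing $u,v,w$ does not change whether the triple is lost. The number of lost triples is
\begin{equation}\label{eq:loss}
\loss(D,T)=n|E(D)|-\DC(D,T)=\sum_{C\ne V(D)}|E(D[C])|\cdot|C'|.
\end{equation}
Every HC-tree of $K_n$ has DC-cost $(n^3-n)/3$~\cite{Das16}, which gives the following.

\begin{property}[\cite{Das16}]\label{prop:compl}
The same HC-trees minimize $\DC(G,T)$, maximize $\DC(\overline G,T)$ and minimize $\loss(\overline G,T)$.
\end{property}

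The next lemma lets us treat a set of twins as one heavy vertex.

\begin{lemma}\label{lem:twins}
Partition $V(D)$ into classes, each an independent set of vertices with the same neighbourhood. Some HC-tree of minimum loss has every class as a cluster.
\end{lemma}

\begin{proof}
Call a cluster a \emph{piece} if it is maximal among the clusters contained in a class. Take an optimal tree with the fewest pieces, and suppose that one class contains two pieces $P$ and $Q$. Let $s=|P|+|Q|$. For $0\le j\le s$, redistribute these vertices so that $j$ are at the position of $P$ and $s-j$ at the position of $Q$, deleting a position if it is empty.

The number of lost triples with at most one vertex in $P\cup Q$ is an affine function of $j$. Any other lost triple $(uv,w)$ has $w$ at one of the two positions and one end of $uv$ at the other. There are $c\,j(s-j)$ of these, where $c\ge0$ does not depend on $j$. The loss is therefore concave in $j$, and is minimized at $j=0$ or $j=s$. This gives an optimal tree with fewer pieces, a contradiction.
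\end{proof}

\section{The Polynomial Cases}

A $P_3$-free graph is a disjoint union of cliques, so any tree having the components as clusters is optimal. A $(P_2+P_1)$-free graph is complete multipartite. Number the vertices of each part $1,2,\dots$ and let $L_i$ be the set of vertices numbered $i$. A \emph{layered tree} is an HC-tree in which every $L_i$ and every $L_1\cup\dots\cup L_i$ is a cluster. The next lemma completes the proof of Theorem~\ref{thm:main}(a).

\begin{lemma}
A layered tree has minimum DC-cost on a complete multipartite graph.
\end{lemma}

\begin{proof}
The complement is a disjoint union of cliques. Any three vertices of one clique give exactly one lost triple. It thus suffices to minimize, for every two cliques $A,B$ of sizes $a\ge b$, the number of lost triples in $A\cup B$ that meet both. Call these \emph{mixed}. A layered tree has
\[
p(a,b)=2\binom b3+(a-b)\binom b2
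\]
mixed triples. We show by induction on $a+b$ that every tree has at least that many. This is clear for $b\le1$.

Walk down from the root through clusters that have at least as many vertices of $A$ as of $B$, and strictly more if $a>b$. The walk ends in a vertex $w\in A$. List the siblings of the clusters on this walk from the bottom up. Let the $i$th contain $\alpha_i$ vertices of $A$ and $\beta_i$ vertices of $B$. Then $w$ belongs to at least
\[
\sum_j\binom{\beta_j}2+\sum_j\beta_j\sum_{i<j}\alpha_i
\]
mixed triples. If $a>b$, then $\sum_{i<j}\alpha_i\ge\sum_{i<j}\beta_i$ for all $j$, so this number is at least $\binom b2=p(a,b)-p(a-1,b)$. If $a=b$, then $\sum_{i<j}\alpha_i\ge\max(0,\sum_{i<j}\beta_i-1)$, so it is at least $\binom b2-(b-1)=p(b,b)-p(b,b-1)$. Now delete $w$ and apply induction.
\end{proof}

\section{NP-Hardness for $H$-free Graphs}

Suppose that $H$ is not an induced subgraph of $P_3$ or $P_2+P_1$. If $H$ has at most three vertices, it is $K_3$ or $3P_1$. Otherwise any four of its vertices contain $K_3$ or $3P_1$, or induce $P_4$, $C_4$ or $2P_2$. Cographs are $P_4$-free, bipartite graphs are $K_3$-free, and split graphs are both $C_4$-free and $2P_2$-free. Membership in NP is clear, so Theorem~\ref{thm:main}(b) follows from Lemmas~\ref{lem:3p1}, \ref{lem:cographs} and~\ref{lem:split} below.

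\subsection{Graphs without Three Independent Vertices}

The following argument is also a short proof that the unweighted problem is NP-hard.

\begin{lemma}\label{lem:3p1}
Minimizing DC-cost is NP-hard on $3P_1$-free graphs.
\end{lemma}

\begin{proof}
It is NP-hard to compute the minimum number $t$ of edges left uncut by a bipartition of a graph $F$~\cite{GJ79}. Subdividing every edge twice preserves $t$, so assume $F$ is triangle-free. Let it have $g$ vertices and $f$ edges. Put $M=fg+1$ and $D=F+K_{M,M}$, where $K_{M,M}$ has sides $X$ and $Y$. Then $\overline D$ is $3P_1$-free.

By Lemma~\ref{lem:twins}, we may assume that $X$ and $Y$ are clusters. If some vertex lies outside the smallest cluster containing both, the loss is at least $M^2>tM$. Otherwise the root separates $X$ from $Y$. At least $t$ edges of $F$ are uncut at the root, and each lies in at least $M$ lost triples.

Conversely, take an optimal bipartition of $F$. Add the vertices of one side to $X$ one at a time, and those of the other side to $Y$. This tree has loss at most $t(M+g)<(t+1)M$. Hence the minimum loss determines $t$.
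\end{proof}

\subsection{Cographs}

We first prove the identity on which the reduction depends.

\begin{lemma}\label{lem:identity}
Give each leaf $j$ of a rooted binary tree two weights $A_j,B_j$, and extend them additively to clusters. Put $S_C=A_C+B_C$ and $\Delta_C=B_C-A_C$. If both weights have total $N$, then, summing over non-root clusters $C$,
\[
\sum_C(A_C^2B_{C'}+B_C^2A_{C'})
=\frac{2N^3}3+\sum_j\Big(\frac{S_j\Delta_j^2}4-\frac{S_j^3}{12}\Big)+\frac12\sum_CS_{C'}\Delta_C^2 .
\]
\end{lemma}

\begin{proof}
Put $\phi(C)=S_C^3/12-S_C\Delta_C^2/4$, and let $C$ have children $l,r$. We have
\[
4(A_l^2B_r+B_l^2A_r)=(S_l^2+\Delta_l^2)S_r-2S_l\Delta_l\Delta_r .
\]
Adding the symmetric equation shows that $l$ and $r$ together contribute
\[
\phi(C)-\phi(l)-\phi(r)+\tfrac12(S_r\Delta_l^2+S_l\Delta_r^2)
\]
to the left-hand side. The terms in $\phi$ telescope, and $\phi$ equals $2N^3/3$ at the root.
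\end{proof}

\begin{lemma}\label{lem:cographs}
Minimizing DC-cost is NP-hard on joins of two disjoint unions of cliques, and hence on cographs.
\end{lemma}

\begin{proof}
We are given positive integers $a_1,\dots,a_t$ in unary, with sum $N=mM$ and $m\ge2$. Deciding whether they can be divided into $m$ sets of sum $M$ is NP-hard, as it includes \textsc{3-Partition}~\cite{GJ79}. Let $D=D_A+D_B$, where both graphs are complete multipartite. The parts of $D_A$ are $m$ \emph{bins} of size $M$, and the parts of $D_B$ are \emph{items} of sizes $a_1,\dots,a_t$. The complement of $D$ has the required form.

By Lemma~\ref{lem:twins}, we only consider trees in which all parts are clusters, and we regard the parts as leaves. Three vertices of $D_A$ give one lost triple if they lie in three different bins, and none otherwise. The same holds for $D_B$. It therefore remains to minimize the number $Z$ of lost triples that meet both graphs.

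Let $A_C$ and $B_C$ count the vertices of $D_A$ and $D_B$ in a cluster $C$. Let $P_C$ and $Q_C$ be the sums of the squared sizes of its bins and of its items. As in~\eqref{eq:loss},
\begin{equation}\label{eq:Z}
2Z=\sum_C\big((A_C^2-P_C)B_{C'}+(B_C^2-Q_C)A_{C'}\big),
\end{equation}
and every term is nonnegative.

Call a cluster a \emph{group} if it is maximal among the clusters containing at most one bin. The groups partition the vertices. For a group $j$ we have $A_j\in\{0,M\}$, and maximality gives $A_{j'}\ge2M-A_j$. Discard the terms of~\eqref{eq:Z} for clusters strictly inside groups, and view the groups as leaves. With $Q=\sum_ia_i^2$, the remaining clusters satisfy
\begin{align*}
\sum_CP_CB_{C'}&=\sum_jA_j^2(N-B_j)=mM^2N-\sum_jA_j^2B_j,\\
\sum_CQ_CA_{C'}&=\sum_jQ_j(N-A_j)=Q(N-M)+\sum_jQ_j(M-A_j).
\end{align*}
Apply Lemma~\ref{lem:identity}, keeping only the terms for groups in its last sum. Since
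\[
S_j\Delta_j^2/4-S_j^3/12+A_j^2B_j=A_j^3/3+\Delta_j^3/6,
\]
we obtain
\begin{equation}\label{eq:groups}
2Z\ge Z_0+\sum_j\Big(\tfrac12S_{j'}\Delta_j^2+\tfrac16\Delta_j^3-Q_j(M-A_j)\Big),
\end{equation}
where $Z_0=2N^3/3+mM^3/3-mM^2N-Q(N-M)$ depends only on the input.

If group $j$ contains a bin, then $S_{j'}\ge M$ and $\Delta_j\ge-M$, so its term is at least $M\Delta_j^2/3$. If it contains no bin, then $S_{j'}\ge2M$, $\Delta_j=B_j>0$ and $Q_j\le B_j^2$, so its term is positive. Thus $2Z\ge Z_0$, and equality forces every group to consist of one bin and items of total size $M$.

Conversely, suppose the integers can be divided as required. Build each group by adding its items to its bin one at a time, and join the groups in any way. The terms discarded from~\eqref{eq:Z} are then zero, and $\Delta_C=0$ for every union $C$ of groups. Hence~\eqref{eq:groups} is an equality and $2Z=Z_0$.
\end{proof}

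\subsection{Bipartite Graphs and Split Graphs}

\begin{lemma}\label{lem:split}
Minimizing DC-cost is NP-hard on bipartite graphs and on split graphs.
\end{lemma}

\begin{proof}
Let $G_0$ be any graph with $n\ge2$ vertices and $m$ edges, and put $L=2n^3$ and $M=4n^7$. Call the vertices of $G_0$ \emph{centres}. Give each centre $M$ \emph{pendant} neighbours. Replace each edge $uv$ by $L$ \emph{connectors}, each adjacent to $u$ and $v$. This graph is bipartite, and it becomes split if we turn the centres into a clique. Let $G$ be either graph and put $\sigma=2+3+\dots+(M+1)$. We show that
\begin{equation}\label{eq:split}
0\le\opt(G)-n\sigma-LM(m+\opt(G_0))<LM,
\end{equation}
so that $\opt(G)$ determines $\opt(G_0)$.

For the upper bound, assign each connector to one of its neighbours. In an optimal tree $T_0$ of $G_0$, replace the leaf $v$ by a tree that adds to $v$, one at a time, first its pendants and then its connectors. The pendant edges cost $n\sigma$. A connector of $uv$ costs at most $M(1+|T_0[u,v]|)+1+n+2Lm$. The clique costs at most $n^3M=LM/2$, since $G$ has at most $2nM$ vertices. Finally, $Lm(1+n+2Lm)<LM/2$.

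For the lower bound, let $T$ be any HC-tree of $G$ and $T_0$ its restriction to the centres. Let $Z$ count the pairs $(p,q)$ of pendants of different centres such that $q\in T[z,p]$, where $z$ is the centre of $p$.

Consider a connector $x$ of $uv$, with the ends named so that $T[u,x]\subseteq T[v,x]$. Then $T[u,v]\subseteq T[v,x]$. For each of the $M$ pendants $p$ of $u$, we have $p\in T[u,x]$ or $x\in T[u,p]$. The vertices of a star contribute at least $\sigma$ to the cost of the edges of that star. Adding these separate contributions gives
\[
\DC(G,T)\ge n\sigma+Z+LmM+L\sum_{uv\in E(G_0)}|T[u,v]|.
\]

Let a cluster $C$ contain distinct centres $z,z'$, and let $p\notin C$ be a pendant of $z$. Every pendant $q$ of $z'$ satisfies $q\in T[z,p]$ or $p\in T[z',q]$, because these two clusters are nested. So at most $Z/M$ pendants of $z$ lie outside $C$. It follows that $|T[u,v]|\ge M|T_0[u,v]|-nZ/M$. As $Lmn\le M$, the lower bound in~\eqref{eq:split} follows.
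\end{proof}

\section{Well-behaved Graphs}

By~\eqref{eq:loss}, a graph $D$ is well-behaved exactly when the minimum loss of $D^{(k)}$ is $k^2$ times that of $D$ for every $k$. We compute this minimum, for all $k$, for a variant of the graph in Lemma~\ref{lem:3p1}.

\begin{definition}[Perfect cut]
Let $F$ be a graph on $g$ vertices with $t\ge1$ designated vertex-disjoint triangles. An ordered bipartition $\sigma=(L,R)$ of $V(F)$ is a \emph{perfect cut} if its only uncut edges are one edge from each designated triangle. We put
\[
x(\sigma)=|E(F[L])|-|E(F[R])|,\qquad y(\sigma)=|L|-|R|.
\]
\end{definition}

\begin{lemma}\label{lem:copies}
Suppose $F$ has a perfect cut. Let $M=2tg$ and $D=F+K_{M,M}$. The minimum loss of $D^{(k)}$ is
\[
k^2t\Big(M+\frac g2\Big)-\frac12\max\Big(\sum_{i=1}^kx(\sigma_i)\Big)\Big(\sum_{i=1}^ky(\sigma_i)\Big),
\]
where the maximum is over all perfect cuts $\sigma_1,\dots,\sigma_k$. Given maximizing cuts, an optimal tree can be built in polynomial time.
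\end{lemma}

\begin{proof}
Given perfect cuts $\sigma_i=(L_i,R_i)$, put
\begin{align*}
\beta_{ij}&=|E(F[L_i])|(M+|R_j|)+|E(F[R_i])|(M+|L_j|)\\
&=t(M+g/2)-x(\sigma_i)y(\sigma_j)/2 .
\end{align*}
Note that $\beta_{ij}\le t(M+g)$. Let $X_i,Y_i$ be the sides of $K_{M,M}$ in copy $i$. At the root, separate $\bigcup_i(X_i\cup L_i)$ from $\bigcup_i(Y_i\cup R_i)$. The uncut edges form a matching, so all of them can be cut at the two children of the root. The loss of this tree is $\sum_{i,j}\beta_{ij}$, which proves the upper bound.

For the lower bound, take an optimal tree in which all $X_i$ and $Y_i$ are clusters (Lemma~\ref{lem:twins}), and fix an order of the children at each node. Let $C_i$ be the smallest cluster containing $X_i\cup Y_i$. Call copy $i$ \emph{good} if it lies in $C_i$ and the children of $C_i$ induce a perfect cut on its copy of $F$. Let $\sigma_i$ be this cut if copy $i$ is good, and an arbitrary perfect cut otherwise.

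Let $\lambda_{ij}$ count the lost triples $(uv,w)$ with $uv$ in copy $i$ and $w$ in copy $j$. It suffices to show that $\lambda_{ij}+\lambda_{ji}\ge\beta_{ij}+\beta_{ji}$ for all $i,j$, including $i=j$.

If a vertex of copy $j$ lies outside $C_i$, then $\lambda_{ij}\ge M^2\ge2t(M+g)$ and we are done. The same holds with $i$ and $j$ exchanged. Otherwise $C_i=C_j$, and each child of this cluster contains one side of $K_{M,M}$ from each of the two copies. If one of the copies is not good, it has at least $t+1$ uncut edges at this split, while the other has at least $t$. Then
\[
\lambda_{ij}+\lambda_{ji}\ge(2t+1)M=2t(M+g).
\]
If both are good, the triples lost at this split already give $\lambda_{ij}\ge\beta_{ij}$ and $\lambda_{ji}\ge\beta_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wb}]
Let $\varphi$ be a 3-CNF formula, with truth values $\pm1$. Introduce new variables $a$ and $b$. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the constraint that $\ell_1,\ell_2,\ell_3,\overline a,b$ are not all equal. Every assignment with $a=b$ satisfies these constraints, and there is a solution with $a\ne b$ if and only if $\varphi$ is satisfiable. Using two fresh variables $z,z'$, replace each constraint by not-all-equal constraints on the three triples
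\[
(\ell_1,\ell_2,z),\qquad(\overline z,\ell_3,z'),\qquad(\overline{z'},\overline a,b).
\]
This preserves the solutions on the old variables. In particular, a solution with $a=b$ can be found in polynomial time. Solutions are closed under negating all variables.

We build $F$ using mirrored triangles, as in~\cite{Das16}. Create a vertex for each literal and join opposite literals. For each triple, add two designated triangles. Match the vertices of the first to the three literals, and those of the second to their negations. Identify $L$ with $+1$ and $R$ with $-1$. Perfect cuts now correspond to solutions, and by symmetry they all have $x=y=0$.

We use two more gadgets for a literal $\ell$. Each extends every perfect cut in exactly one way.
\begin{itemize}
\item A \emph{pendant for $\ell$} is a new vertex adjacent to $\overline\ell$. It adds $(0,\ell)$ to $(x,y)$.
\item A \emph{triangle for $\ell$} is a new designated triangle, two of whose vertices are adjacent to $\overline\ell$. It adds $(\ell,\ell)$ to $(x,y)$.
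\end{itemize}
Add a triangle for $a$, a triangle for $b$, and two pendants for $\overline b$. Then $(x,y)=(a+b,a-b)$. Let $D$ be as in Lemma~\ref{lem:copies}.

Since $xy=0$ for every perfect cut, the known solution gives an optimal tree for $D$. If $\varphi$ is unsatisfiable, then $y=0$ for every perfect cut, and $D$ is well-behaved. If $\varphi$ is satisfiable, there are perfect cuts with $(x,y)=(2,0)$ and $(x,y)=(0,2)$. The minimum loss of $D^{(2)}$ is then less than four times that of $D$. This proves coNP-hardness and the second statement of the theorem.

For NP-hardness, add two pendants for $\overline a$ as well. Now $x=a+b$ and $y=-x$. If $\varphi$ is satisfiable, the maximum in Lemma~\ref{lem:copies} is $0$ for every $k$, so $D$ is well-behaved. Otherwise it is $-4$ for $k=1$ and $0$ for $k=2$, so $D$ is not well-behaved.
\end{proof}

\section{The Approximation Scheme}

In this section we prove Theorem~\ref{thm:main}(c). Fix $s\ge2$, and put $\gamma=1/(16s)$ and $\Gamma=2/\gamma$. We build the tree from the top down in stages, using two subroutines:
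\begin{itemize}
\item Coarsening shows that the top of any tree can be replaced by a tree with boundedly many leaves.
\item Labelling finds a nearly optimal tree of this kind.
\end{itemize}
Bounded-size sketches of HC-trees were used for the maximization objectives in~\cite{VCC21}. To get a multiplicative guarantee for DC-cost, we combine them with shifting in the style of Baker~\cite{Bak94}, applied to cluster sizes.

\begin{definition}[Coarse tree]
A \emph{$\theta$-coarse tree} of a graph $F$ is a rooted binary tree whose leaves, called \emph{blocks}, partition $V(F)$ into sets of size at most $\theta$. Its \emph{cost} is the sum, over the edges between different blocks, of the size of the smallest cluster containing the edge.
\end{definition}

\subsection{Coarsening}

\begin{lemma}\label{lem:coarsen}
Let $T$ be an HC-tree of a graph $F$ on $n>\theta\ge1$ vertices. There is a $\theta$-coarse tree with at most $6n/\theta$ blocks whose cost is at most the sum of $|T[u,v]|+\theta$ over the edges $uv$ with $|T[u,v]|>\theta$.
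\end{lemma}

\begin{proof}
Call a cluster \emph{large} if it has more than $\theta$ vertices. The minimal large clusters are disjoint, so there are fewer than $n/\theta$ of them. Make their children blocks. There are also fewer than $n/\theta$ clusters with two large children. Hence the clusters with exactly one large child form fewer than $2n/\theta$ vertical paths.

Along each path, divide the small children greedily into consecutive runs of total size at most $\theta$. Two consecutive runs contain more than $\theta$ vertices together, so there are at most $4n/\theta$ runs in all. Merge each run into one block, attached at the topmost node of the run.

Every edge with $|T[u,v]|\le\theta$ lies inside a block. For an edge between different blocks, the smallest cluster containing it has grown by at most $\theta$.
\end{proof}

\subsection{Labelling}

We use the cut decomposition of Frieze and Kannan~\cite{FK99}, made deterministic by Alon and Naor~\cite{AN06}. For fixed $\eta>0$ and a given matrix $W\in[0,1]^{X\times V}$, it finds in polynomial time partitions of $X$ and $V$ into $O_\eta(1)$ classes, and a matrix $W'$ that is constant on each product of two classes, such that
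\[
\Big|\sum_{x\in S,\ v\in S'}(W-W')(x,v)\Big|\le\eta|X||V|\qquad\text{for all }S\subseteq X,\ S'\subseteq V.
\]

\begin{lemma}\label{lem:label}
Fix $\ell$ and $\varepsilon>0$. Let $F$ be a $(P_4+sP_1)$-free graph on $n>\Gamma\theta$ vertices, where $\theta\ge1$. Among the $\theta$-coarse trees with at most $\ell$ blocks, if there are any, one whose cost is within a factor $1+\varepsilon$ of the minimum can be found in polynomial time.
\end{lemma}

\begin{proof}
We first find a set $X$ such that $F-X$ is a cograph and at least $\gamma|X|n$ edges meet $X$. The set of vertices of degree at least $n/8$ has the second property. If it lacks the first, there is an induced $P_4$ whose closed neighbourhood has fewer than $n/2$ vertices. The other $r>n/2\ge2s$ vertices contain no independent set of size $s$. By Tur\'an's theorem they span at least $r^2/(4s)\ge\gamma n^2$ edges, and we take $X=V(F)$.

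In any $\theta$-coarse tree, at most $\gamma|X|n/2$ of the edges meeting $X$ lie in clusters of size at most $\gamma n/2$. The others join different blocks, because $\theta<\gamma n/2$. So every such tree has cost at least $\gamma^2|X|n^2/4$.

Enumerate the shape of the tree and the sizes of its blocks, which gives polynomially many choices. For each choice we need a labelling $\pi$ of the vertices by blocks, with the prescribed sizes, that minimizes $\sum_{uv\in E(F)}c(\pi(u),\pi(v))$. Here $c$ is determined by the choice and takes values in $[0,n]$.

For $x\in X$ and $v\in V(F)$, let $W(x,v)=0$ if $xv$ is not an edge. Otherwise let $W(x,v)=1/2$ if $v\in X$ and $W(x,v)=1$ if $v\notin X$. The edges meeting $X$ cost $\sum_{x,v}W(x,v)c(\pi(x),\pi(v))$. Replacing $W$ by $W'$ changes this by at most $\ell^2\eta|X|n^2$, for every $\pi$. We take $\eta=\varepsilon\gamma^2/(8\ell^2)$. It then suffices to minimize the modified cost exactly.

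The \emph{type} of a vertex records whether it is in $X$ and its classes in the two partitions. The \emph{profile} of a labelled vertex set records the number of its vertices of each type and label. There are polynomially many profiles, and the modified cost of the edges meeting $X$ depends only on the profile of $V(F)$.

The cograph $F-X$ is built from single vertices by binary disjoint unions and joins. The cost of the edges added by a join is determined by the profiles of its two sides. Dynamic programming therefore gives, for each profile of $F-X$, a labelling of $F-X$ of least cost. Combining these with all profiles of $X$ that give the prescribed block sizes yields the minimum.
\end{proof}

\subsection{Combining the Stages}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $G$ be $(P_4+sP_1)$-free. Fix $\varepsilon>0$ and an integer $p\ge1$. For each $r\in\{0,\dots,p-1\}$, put $\theta_j=2^{r+jp}$ for $j\ge0$, and proceed as follows.

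Start with the single part $V(G)$, and let $j$ decrease to $0$ from a value with $\theta_j\ge|V(G)|$. At stage $j$, every part has size at most $\Gamma\theta_{j+1}$. Replace each part $P$ with $|P|>\Gamma\theta_j$ by the $\theta_j$-coarse tree of $G[P]$ given by Lemma~\ref{lem:label}, with $\ell=6\Gamma2^p$. Its blocks become parts. After stage $0$ the parts have constant size, and we cluster them optimally. Return the best of the $p$ resulting trees.

Let $T$ be an optimal tree of $G$, and put $t_e=|T[u,v]|$ for each edge $e=uv$. Apply Lemma~\ref{lem:coarsen} to the restriction of $T$ to each part. The edges cut at stage $j$ cost at most
\[
(1+\varepsilon)\sum_{e:\,t_e>\theta_j}\big(\min(t_e,\Gamma\theta_{j+1})+\theta_j\big).
\]
The edges inside the final parts cost at most $\sum_e\min(t_e,\Gamma\theta_0)$.

Leaving aside the factor $1+\varepsilon$, an edge with $t_e\le\theta_0$ is charged at most $t_e$. An edge with $\theta_i<t_e\le\theta_{i+1}$ is charged at most
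\[
t_e+(\Gamma+1)\sum_{j\le i}\theta_j\le t_e+2(\Gamma+1)\theta_i .
\]
As $r$ varies, these values $\theta_i$ are distinct powers of two below $t_e$, so their sum is less than $2t_e$. Averaging over $r$, the returned tree costs at most
\[
(1+\varepsilon)\big(1+4(\Gamma+1)/p\big)\opt(G).\qedhere
\]
\end{proof}

\section{Hardness of Approximation}

It remains to prove Theorem~\ref{thm:main}(d). Say that a class $\mathcal A$ \emph{reduces} to a class $\mathcal B$ if for each $G\in\mathcal A$ we can compute in polynomial time a graph $G^*\in\mathcal B$ and a number $\mu>0$ with two properties:
\begin{itemize}
\item $\opt(G^*)=O(\mu\,\opt(G))$;
\item from any HC-tree $T^*$ of $G^*$ we can compute in polynomial time an HC-tree $T$ of $G$ with $\DC(G,T)=O(\DC(G^*,T^*)/\mu)$.
\end{itemize}
Reductions compose, and they preserve approximation ratios up to a constant factor. We may assume that $G$ is connected and has $n\ge2$ vertices and $m$ edges, so that $\opt(G)\ge2m\ge n$.

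The next lemma uses the view of an HC-tree as one partition for each cluster size, from~\cite{CC17}. Suppose $G^*$ contains disjoint sets $B_v$ for $v\in V(G)$, each of size at least $M\ge1$. In a partition of $V(G^*)$, the \emph{home} of $v$ is the class containing more than half of $B_v$, if there is one. An edge of $G$ is \emph{broken} unless its ends have a common home.

\begin{lemma}\label{lem:home}
Suppose that every partition breaks at most $\kappa$ times as many edges of $G$ as it cuts edges of $G^*$. Then from $T^*$ we can compute $T$ with $\DC(G,T)\le(4\kappa/M)\DC(G^*,T^*)$.
\end{lemma}

\begin{proof}
For a cluster $C$ of $T^*$, let $h(C)=\{v:|B_v\cap C|>|B_v|/2\}$. These sets form a laminar family. Let $T$ be any HC-tree having the nonempty ones among its clusters.

For each integer $i\ge1$, let $\mathcal P_i$ be the partition into maximal clusters of $T^*$ of size at most $i$. Together these partitions cut at most $\DC(G^*,T^*)$ edges, counted with multiplicity. If $u$ and $v$ have a common home $C$ in $\mathcal P_i$, then $|T[u,v]|\le|h(C)|<2i/M$. So $uv$ is broken in at least $\lfloor M|T[u,v]|/2\rfloor\ge M|T[u,v]|/4$ of the partitions. Summing over the edges gives the claim.
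\end{proof}

\begin{lemma}\label{lem:degree}
Connected graphs reduce to connected graphs of maximum degree at most $10$.
\end{lemma}

\begin{proof}
We use the Margulis expanders, see~\cite{HLW06}, with loops and parallel edges removed. For every square $r$, they provide a polynomial-time constructible graph on $r$ vertices with maximum degree at most $8$, in which every set $S$ with $|S|\le r/2$ has $\Omega(|S|)$ outgoing edges.

For $v\in V(G)$, let $r_v$ be the least square that is at least $n\deg(v)$, and let $M=\max_vr_v\le4n^2$. Take an expander $R_v$ on $r_v$ vertices. Extend each of its vertices to a separate path with $\lceil M/r_v\rceil$ vertices. The resulting set $B_v$ has between $M$ and $2M$ vertices. For each edge $uv$ of $G$, add $n$ edges between $R_u$ and $R_v$, using every vertex for at most one such edge. This defines $G^*$, and we put $\mu=nM$.

In an optimal tree of $G$, replace $v$ by a tree on $B_v$ in which the paths are clusters and are halved recursively. The edges between expanders cost at most $2nM\opt(G)$. The expander edges cost $O(M\sum_vr_v)=O(nMm)$, and the paths cost $O(nM\log M)=O(n^2M)$. Hence $\opt(G^*)=O(\mu\,\opt(G))$.

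Now take a partition of $V(G^*)$ that cuts $c$ edges. Let $Q_v$ be a class containing the most vertices of $R_v$. Call a vertex of $R_v$ \emph{bad} if its path is not contained in $Q_v$. Every other class contains at most half of $R_v$, so by expansion there are $O(c)$ bad vertices in total.

If at least half of $R_v$ is bad, then $n\deg(v)$ is at most twice the number of bad vertices in $R_v$. Such vertices $v$ are therefore incident with $O(c/n)$ edges of $G$. Every other vertex $v$ has home $Q_v$. For a broken edge between two of these, each of the $n$ corresponding edges is cut or has a bad end. So $O(c/n)$ edges are broken in all, and Lemma~\ref{lem:home} applies with $\kappa=O(1/n)$.
\end{proof}

\begin{lemma}\label{lem:classes}
Connected graphs of maximum degree at most $10$ reduce to claw-free graphs, to graphs of girth greater than any fixed $g$, and to split graphs.
\end{lemma}

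\begin{proof}
For the first two classes, replace each vertex $v$ by a connected graph $B_v$ of constant size with $\deg(v)$ distinguished vertices. Replace each edge $uv$ by an edge between distinguished vertices of $B_u$ and $B_v$, using each of them once. If $B_v$ is a clique on $\deg(v)$ vertices, then $G^*$ is claw-free. If $B_v$ is a star with $\deg(v)$ rays, each subdivided $g$ times and with its end distinguished, then $G^*$ has girth greater than $g$.

Expanding the leaves of an optimal tree gives $\opt(G^*)=O(\opt(G)+n)=O(\opt(G))$. Conversely, let $T$ be the restriction of $T^*$ to one representative of each $B_v$. For each edge $uv$, join the two representatives by a path inside $B_u\cup B_v$. Some edge $ab$ of this path has $T^*[a,b]$ containing the whole path, so $|T^*[a,b]|\ge|T[u,v]|$. Each edge of $G^*$ lies on at most $10$ of these paths. Hence $\mu=1$ works.

For split graphs, put $L=n^3$ and $\mu=L^2$. Make $V(G)$ a clique, and for each edge $uv$ of $G$ add $2L$ connectors adjacent to $u$ and $v$. Put $L$ of them in $B_u$ and the other $L$ in $B_v$. Replace each leaf $v$ of an optimal tree by the set $B_v\cup\{v\}$, which has at most $11L$ vertices. This gives $\opt(G^*)\le44L^2\opt(G)+6L^2$.

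Consider a partition of $V(G^*)$. If the class containing $v$ is not its home, then at least $L\deg(v)/2$ edges between $v$ and $B_v$ are cut. If $uv$ is broken although both ends lie in their homes, then each of its $2L$ connectors has a cut edge. So Lemma~\ref{lem:home} applies with $M=L$ and $\kappa=O(1/L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
If $H$ contains a cycle, then graphs of girth greater than $|V(H)|$ are $H$-free. If $H$ is a forest with a vertex of degree at least three, then claw-free graphs are $H$-free. Otherwise $H$ is a disjoint union of paths. Since it is not an induced subgraph of any $P_4+sP_1$, it contains an induced $2P_2$, so split graphs are $H$-free. In each case Lemmas~\ref{lem:degree} and~\ref{lem:classes} give the result.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that every class of $H$-free graphs either has a PTAS or is as hard to approximate as the class of all graphs. It does not determine the best ratio for general graphs, and we leave that problem open. It would also be interesting to extend the classification to finitely many forbidden induced subgraphs. Threshold graphs are a natural first case for the exact problem.

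By Theorem~\ref{thm:wb}, recognizing well-behaved graphs is in neither NP nor coNP unless these two classes coincide. We have no matching upper bound. In particular, we do not know how many copies of a graph may be needed to show that it is not well-behaved.

\begin{thebibliography}{99}

\bibitem{AN06}
N.~Alon and A.~Naor.
Approximating the cut-norm via Grothendieck's inequality.
{\em SIAM Journal on Computing}, 35(4):787--803, 2006.

\bibitem{Bak94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
{\em Journal of the ACM}, 41(1):153--180, 1994.

\bibitem{CC17}
M.~Charikar and V.~Chatziafratis.
Approximate hierarchical clustering via sparsest cut and spreading metrics.
In {\em SODA}, pages 841--854, 2017.

\bibitem{Das16}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In {\em STOC}, pages 118--127, 2016.

\bibitem{FK99}
A.~Frieze and R.~Kannan.
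Quick approximation to matrices and applications.
{\em Combinatorica}, 19(2):175--220, 1999.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
{\em Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{HBB21}
S.~H{\o}gemo, B.~Bergougnoux, U.~Brandes, C.~Paul, and J.~A. Telle.
On Dasgupta's hierarchical clustering objective and its relation to other graph parameters.
arXiv:2105.12093, 2021.

\bibitem{HPT20}
S.~H{\o}gemo, C.~Paul, and J.~A. Telle.
Hierarchical clusterings of unweighted graphs.
In {\em MFCS}, pages 47:1--47:13, 2020.

\bibitem{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications.
{\em Bulletin of the AMS}, 43(4):439--561, 2006.

\bibitem{KKTW01}
D.~Kr\'al', J.~Kratochv\'il, Z.~Tuza, and G.~J. Woeginger.
Complexity of coloring graphs without forbidden induced subgraphs.
In {\em WG}, pages 254--262, 2001.

\bibitem{LLL25}
M.~Lafond, A.~L\'opez S\'anchez, and W.~Luo.
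Cluster editing on cographs and related classes.
In {\em STACS}, article 64, 2025.

\bibitem{VCC21}
D.~Vainstein, V.~Chatziafratis, G.~Citovsky, A.~Rajagopalan, M.~Mahdian, and Y.~Azar.
Hierarchical clustering via sketches and hierarchical correlation clustering.
In {\em AISTATS}, 2021.

\end{thebibliography}

\end{document}
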